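\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A short construction of dense thrackles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a \emph{thrackle}, every two edges have exactly one point in common, which is either an endvertex of both or a crossing. Hern\'andez-V\'elez, Kyn\v{c}l, and Salazar refuted a conjecture of Cairns and Nikolayevsky by showing that the orientable surface of genus $g\ge1$ carries thrackles of arbitrarily large connected graphs with $n$ vertices and $2n+2g-8$ edges. We give a short proof, which also gains one edge. We write down a thrackle on a flat torus in which each edge consists of two segments, and we reach every other genus in one step, by replacing a vertex with a polygon whose sides are glued in pairs. The same step yields their theorem for nonorientable surfaces.
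\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs in this note are finite and simple, and edges are drawn as piecewise smooth simple arcs with no vertex in their interior. The closed orientable and nonorientable surfaces of genus $g$ are written $S_g$ and $N_g$, and $\#$ stands for the connected sum.

Two edges of a drawing \emph{meet once} if they have exactly one common point, and this point is a common endvertex or a crossing. A \emph{thrackle} is a drawing in which every two edges meet once. A graph with such a drawing on a surface $M$ can be \emph{thrackled} on $M$.

Conway's thrackle conjecture asserts that a thrackle in the plane with $n$ vertices has $m\le n$ edges (see~\cite{woodall}). The first linear bound, $m\le 2n-3$, is due to Lov\'asz, Pach, and Szegedy~\cite{lps}. Recent computer-assisted preprints lower the coefficient of $n$ to $4/3$~\cite{simon} and to $5/4$~\cite{filkovic}.

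\subsection{Thrackles on surfaces of positive genus}
Cairns and Nikolayevsky conjectured that $m\le n+2g$ for thrackles on $S_g$~\cite{cn1}, and proved that $m\le 2n+4g-2$ when the graph is connected~\cite{cn2}. Hern\'andez-V\'elez, Kyn\v{c}l, and Salazar~\cite[Theorem~3]{hks} showed that the conjecture fails for every $g\ge1$, by constructing arbitrarily large connected examples with $m=2n+2g-8$.

Their proof has two steps. The first is a family of thrackles on the torus with $2n-5$ edges. One member, with $19$ edges, is given in a figure, which the reader checks and generalizes. The second step, \emph{cloning a star}, joins a new vertex to $2t+1$ neighbours of an old one. It attaches $t$ handles, reroutes $2t$ old edges through them, and draws the new edges along three kinds of routes. A separate cloning construction, with crosscaps, deals with nonorientable surfaces.

\subsection{Our results}
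We give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:or}
Let $g\ge1$. For infinitely many $n$, some connected graph with $n$ vertices and $2n+2g-7$ edges can be thrackled on $S_g$. The same holds with $2n+2g-8$ edges.
\end{theorem}

The two-step plan comes from~\cite{hks}. So does the idea of cloning, in which a new edge follows an old one and makes one turn around the old vertex. Our graphs are also a small variation on theirs. The simplification lies in how the two steps are carried out.

On the torus we start from the classical star-polygon thrackle of an odd cycle (see~\cite{woodall}), placed so that its axes of symmetry become disjoint circles. Each circle meets each edge of the cycle once, so it can carry one more edge. A parity check then settles how these added edges meet one another.

For cloning we route nothing through individual handles. After the turn, old and new edges alternate around the old vertex. The corners of a $(4t+2)$-gon also alternate between two points when its opposite sides are glued, so this one polygon separates the old edges from the new ones. This model of $S_t$ is classical; see~\cite{greene} for its use in building systems of curves.

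Changing the gluing of the polygon gives the nonorientable theorem as well, with no second cloning construction.

\begin{theorem}[{\cite[Theorem~4]{hks}}]\label{thm:non}
Let $g\ge1$. For infinitely many $n$, some connected graph with $n$ vertices and $2n+g-4$ edges can be thrackled on $N_g$.
\end{theorem}

Theorem~\ref{thm:or} is proved in Section~\ref{sec:or} and Theorem~\ref{thm:non} in Section~\ref{sec:non}. The only outside result we use is the classification of closed surfaces, and no argument depends on a figure.

\section{Proof of Theorem~\ref{thm:or}}\label{sec:or}

We need one lemma for each step. For odd $k\ge3$, let $H_k$ consist of a cycle $v_1v_2\cdots v_k$, a vertex $a$ adjacent to the $v_i$ with $i$ odd, and a vertex $b$ adjacent to the $v_i$ with $i$ even. We call the cycle the \emph{rim} and the other edges \emph{spokes}. The graph $H_k$ has $k+2$ vertices and $2k$ edges. (The graphs used in~\cite{hks} are the graphs $H_k-v_k$.)

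\begin{lemma}\label{lem:torus}
If $k\ge3$ is odd, then $H_k$ can be thrackled on $S_1$.
\end{lemma}

For $d\ge1$, a \emph{$2d$-gon} is a closed disk with $2d$ marked boundary points, its \emph{corners}. We number them cyclically modulo $2d$ and write $\sigma_j$ for the side from $j$ to $j+1$. A gluing of the sides in pairs is \emph{alternating} if the even corners become one point and the odd corners become a different point. The resulting closed surface has Euler characteristic $2-d+1=3-d$.

\begin{lemma}[Cloning with a polygon]\label{lem:clone}
Let $F$ be the surface given by an alternating gluing of a $2d$-gon. Suppose that $G$ can be thrackled on $M$ and has a vertex $u$ of degree at least $d$. Then some graph obtained from $G$ by joining a new vertex to $d$ neighbours of $u$ can be thrackled on $M\#F$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:or}, assuming Lemmas~\ref{lem:torus} and~\ref{lem:clone}]
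Let $d=2g-1$, and glue each side $\sigma_j$ of a $2d$-gon to the opposite side $\sigma_{j+d}$, reversing its direction. The surface $F$ so obtained is orientable, and the identifications of corners are $j\sim j+d+1$. Since $\gcd(d+1,2d)=2$, the gluing is alternating. Hence $F$ has Euler characteristic $4-2g$, that is, $F=S_{g-1}$.

Take any odd $k>2d$. Then $a$ has degree at least $d$ in $H_k$, so the lemmas give a thrackle on $S_1\#S_{g-1}=S_g$ of a connected graph with $n=k+3$ vertices and $2k+d=2n+2g-7$ edges. Deleting a rim edge leaves a connected graph with $2n+2g-8$ edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:torus}]
\emph{The rim.} On the cylinder $Z=(\RR/2k\ZZ)\times\RR$, take as vertices the $k$ points $(x,0)$ with $x$ an even integer. From each of them draw the \emph{tooth}
\[
(x,0)\longrightarrow(x+\tfrac12,\,1)\longrightarrow(x+k-1,\,0),
\]
where arrows denote straight segments. For $i=1,\ldots,k$, let $L_i$ be the union of the vertical lines $x=i$ and $x=i+k$. As $k$ is odd, $L_i$ contains exactly one vertex, which we call $v_i$. The tooth that starts at $v_i$ ends at $v_{i-1}$, where $v_0=v_k$, so the teeth form the rim. They have two properties.
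\begin{enumerate}
\item[(A)] Each tooth has exactly one point on each $L_i$. This point is $v_i$ or a crossing.
\item[(B)] Every two teeth meet once.
\end{enumerate}
Property (A) holds because the $x$-range of a tooth contains exactly $k$ consecutive integers. For (B), we may assume that the teeth start at $x=0$ and $x=\delta$, with $\delta$ even and $2\le\delta\le k-1$. Their $x$-ranges overlap only in $[\delta,k-1]$. If $\delta=k-1$, they share just an endvertex. Otherwise the second tooth rises across the falling segment of the first, and then falls parallel to it.

\smallskip
\emph{The torus.} Identify each point $(x,y)$ of $Z$ with $(x+k,y+4)$. The quotient is the torus $\RR^2/\langle(k,4),(0,8)\rangle$, on which we use the coordinates $0<x\le k$ and $y\in\RR/8\ZZ$ (see Figure~\ref{fig:torus}). No two points of the band $0\le y\le1$ of $Z$ are identified, so (A) and (B) remain true. Now $L_i$ is the circle $x=i$, the vertex $v_i$ is $(i,4i)$, and the rim lies at heights in $[0,1]\cup[4,5]$.

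\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.8cm,y=0.7cm]
\draw[gray] (0.25,-0.8) rectangle (5.25,7.2);
\begin{scope}
\clip (0.25,-0.8) rectangle (5.25,7.2);
\foreach \p in {-2,0,2,4}
  \draw (\p,0)--(\p+0.5,1)--(\p+4,0);
\foreach \p in {-3,-1,1,3,5}
  \draw (\p,4)--(\p+0.5,5)--(\p+4,4);
\foreach \p in {2,4}
  \draw[blue,very thick,dashed] (\p,0)--(\p,6)--(0.5,7);
\foreach \p in {1,3,5}
  \draw[red,very thick] (\p,4)--(\p,8) (\p,-1)--(\p,2)--(0.5,3);
\end{scope}
\foreach \p/\q in {1/4,2/0,3/4,4/0,5/4}
  \fill (\p,\q) circle (2.2pt) node[below] {$v_{\p}$};
\fill (0.5,3) circle (2.2pt) node[below] {$a$};
\fill (0.5,7) circle (2.2pt) node[below] {$b$};
\end{tikzpicture}
\caption{The thrackle of $H_5$. The top is glued to the bottom, and the right side is glued to the left side with a shift of half its length.}
\label{fig:torus}
\end{figure}

\smallskip
\emph{The spokes.} Put $a=(\frac12,3)$ and $b=(\frac12,7)$. For $i=1,\ldots,k$ draw the spoke
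\[
s_i\colon\quad(i,\,4i)\longrightarrow(i,\,4i+6)\longrightarrow(\tfrac12,\,4i+7).
\]
It joins $v_i$ to $a$ if $i$ is odd, and to $b$ if $i$ is even. Call its first segment the \emph{stem} and its second the \emph{tail}. The stem is all of $L_i$ except for a \emph{gap} at the heights $4i+6<y<4i+8$. Gaps and tails avoid the heights of the rim. So, by (A), each spoke meets each rim edge once.

It remains to compare $s_i$ and $s_j$ for $i<j$. The stem of $s_j$ lies to the right of all of $s_i$. The tail of $s_j$ crosses $L_i$ once, at a height strictly between $4j+6$ and $4j+7$. If $i$ and $j$ have the same parity, this point is in the gap of $L_i$, and the two tails share only their common endvertex. If not, this point is interior to the stem of $s_i$, and the two tails lie at disjoint ranges of heights. In both cases $s_i$ and $s_j$ meet once.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clone}]
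Let $e_1,\ldots,e_r$ be the edges at $u$ in cyclic order, so $r\ge d$. Remove a small open disk around $u$, and identify its boundary with $\RR/r\ZZ$ so that $e_j$ now stops at the point $j$. The shortened arcs $e_j$ are pairwise disjoint. For $i=1,\ldots,d$, draw an arc $f_i$ that starts at the remaining endvertex of $e_i$, runs closely along one side of $e_i$, and stops at the point $i+\frac13$. The arcs $f_i$ are pairwise disjoint, and $f_i$ has only its starting point in common with $e_1\cup\dots\cup e_r$. Like $e_i$, it meets once every edge of $G$ not incident with $u$.

Attach the annulus $A=(\RR/r\ZZ)\times[0,1]$ to the boundary of the hole along its bottom circle. Continue the arcs across $A$ by the segments
\[
e_j\colon\ (j,0)\longrightarrow(\min\{j,d\},\,1),\qquad
f_i\colon\ (i+\tfrac13,\,0)\longrightarrow(i+r-\tfrac13,\,1),
\]
drawn in $\RR\times[0,1]$ and projected to $A$ (see Figure~\ref{fig:annulus}). The segments $f_i$ are parallel and disjoint, and the segments $e_j$ are disjoint except at $(d,1)$. As the height goes from $0$ to $1$, the $x$-coordinate of $f_i$ minus that of $e_j$ changes linearly. It moves from the open interval $(-r,0)$ to $(0,r)$ if $i<j$, moves from $(0,r)$ to $(r,2r)$ if $i>j$, and stays in $(0,r)$ if $i=j$. Hence, in $A$, the arc $f_i$ crosses $e_j$ exactly once if $i\ne j$, and misses $e_i$.

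\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.4cm,y=3.2cm]
\draw[gray] (0.5,0) rectangle (4.5,1);
\begin{scope}
\clip (0.5,0) rectangle (4.5,1);
\foreach \p in {-3,-2,-1,1,2,3}
  \draw[blue,thick,dashed] (\p+0.333,0)--(\p+3.667,1);
\end{scope}
\foreach \p/\q in {1/1,2/2,3/3,4/3}
  \draw[thick] (\p,0) node[below] {$e_{\p}$}--(\q,1);
\foreach \p in {1,2,3}{
  \node[below,blue] at (\p+0.333,0) {$f_{\p}$};
  \fill (\p,1) circle (2.2pt) node[above] {$u$};
  \fill[blue] (\p-0.333,1) circle (2.2pt) node[above] {$v$};
}
\end{tikzpicture}
\caption{The annulus $A$ for $r=4$ and $d=3$. Its top circle is the boundary of a hexagon.}
\label{fig:annulus}
\end{figure}

The arcs reach the top circle at $2d$ points. The ends $i-\frac13$ of the new arcs alternate with the ends $i$ of the old ones, for $i=1,\ldots,d$. Regard $A$ as a $2d$-gon with these corners, from which an open disk has been removed, and perform the given gluing of its sides. This turns $A$ into $F$ minus a disk, and so turns the whole surface into $M\#F$. The drawing touches the sides only at the corners. Thus the only effect on the drawing is that all the $e_j$ now end at one point, which we take as $u$, and all the $f_i$ end at another point, the new vertex $v$. Every two edges now meet once.
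\end{proof}

\section{Proof of Theorem~\ref{thm:non}}\label{sec:non}

Here the starting graph is the wheel $W_k$, in which a single vertex is adjacent to all the vertices of a $k$-cycle. The next lemma is~\cite[Lemma~6]{hks}. We include a proof, since it follows quickly from (A) and (B).

\begin{lemma}\label{lem:wheel}
If $k\ge3$ is odd, then $W_k$ can be thrackled on $N_1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:non}, assuming Lemma~\ref{lem:wheel}]
In a $2g$-gon, glue $\sigma_0$ to $\sigma_g$, and glue $\sigma_j$ to $\sigma_{-j}$ for $0<j<g$, always matching corners of equal parity. For $0<j<g$ we get $j\sim-j$ and $j+1\sim1-j\sim j-1$. So the gluing is alternating, and it gives a surface $F$ of Euler characteristic $3-g$. The surface $N_1\#F$ is nonorientable with Euler characteristic $2-g$, and is therefore $N_g$.

For any odd $k\ge\max\{3,g\}$, apply Lemma~\ref{lem:clone} with $d=g$ to the centre of $W_k$. We obtain a thrackle on $N_g$ of a connected graph with $n=k+2$ vertices and $2k+g=2n+g-4$ edges.
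\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wheel}]
Draw the rim on $Z$ as in the proof of Lemma~\ref{lem:torus}, and keep only the band $-1\le y\le2$. Collapse its bottom circle to a point $c$, and identify $(x,2)$ with $(x+k,2)$ on its top circle. The result is $N_1$, and the sets $L_i$ become simple closed curves, any two of which share only $c$. From $L_i$ delete the open segment between $c$ and $v_i$ at the heights $-1<y<0$. What remains is an arc from $v_i$ to $c$, which meets each rim edge once by (A). By (B), these arcs and the rim form a thrackle of $W_k$.
\end{proof}

\end{document}
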